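\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PL}{\mathrm{PL}}
\newcommand{\from}{\colon}
\newcommand{\bdy}{\partial}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ev}{ev}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{question}[equation]{Question}

\title[Universality of bi-orders]{Universality of bi-orders on knot groups and punctured surface bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

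\begin{document}

\begin{abstract}
Clay and Rolfsen showed that if a non-trivial fibered knot has bi-orderable group, then its Alexander polynomial has a positive real root.
We prove a strong converse for quotients.
If the Alexander polynomial of any knot has a positive real root, then every countable bi-ordered group embeds in a bi-ordered quotient of the knot group.
The same holds for once-punctured surface bundles.
For these bundles, and for alternating knots, the only alternative is that all bi-orderable quotients are cyclic.
When such a group is itself bi-orderable and non-cyclic, as for the figure eight knot, it has a free subgroup of infinite rank all of whose bi-orders extend, and no algorithm decides whether finitely many elements are positive in a common bi-order.
We also answer a question of Johnson and Segerman by showing that the action of the monodromy on homology does not determine bi-orderability.
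\end{abstract}

\maketitle

\section{Introduction}

Every knot group has a total order invariant under left multiplication~\cite{BRW05}.
Orders invariant on both sides are scarcer, and much less is known about them.

\begin{definition}
A \emph{bi-order} on a group is a total order preserved by both left and right multiplication.
A subgroup of a bi-ordered group is \emph{convex} if it contains every element lying between two of its elements.
\end{definition}

The main tool for studying bi-orders on three-manifold groups has been the Alexander polynomial $\Delta_M$.
Perron and Rolfsen~\cite{PR03} proved that a fibered knot group is bi-orderable if all roots of $\Delta_M$ are real and positive.
Clay and Rolfsen~\cite{CR12} proved that at least one positive root is necessary when the knot is non-trivial.
Chiswell, Glass, and Wilson~\cite{CGW15} and Ito~\cite{Ito17} extended this obstruction to many non-fibered knots.
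For recent criteria and algorithms see \cite{CCR,JL,JST}.

Johnson and Segerman~\cite{JS} began the study of the set of all bi-orders on such a group.
For untwisted hyperbolic punctured torus bundles they proved that the two largest proper convex subgroups are the same in every bi-order.
They also built bi-orders that are not \emph{standard}, where standard means that each term of the lower central series of the fiber group is convex in the fiber group.
They asked what other bi-orders exist, for these bundles and in higher genus.

We show that every countable bi-ordered group appears inside some bi-order.
The source of this flexibility is a single positive root of $\Delta_M$.
The following definition is modeled on the congruence extension property used in proofs of SQ-universality; see~\cite{Ols95}.

\begin{definition}
\label{Def:Universal}
A subgroup $U$ of a group $G$ has the \emph{order extension property} in $G$ if the following holds.
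For every surjection $f\from U\to\Lambda$ onto a bi-ordered group, there is a bi-ordered group $\Pi$ containing $\Lambda$ as an ordered subgroup, and a homomorphism $G\to\Pi$ that restricts to $f$.

We call $G$ \emph{order-universal} if $[G,G]$ contains a free subgroup of countably infinite rank with the order extension property in $G$.
\end{definition}

Thus, if $G$ is order-universal, every countable bi-ordered group embeds, with its order, in a bi-ordered quotient of $G$.
Our main result is the following.

\begin{theorem}
\label{Thm:Main}
Let $M$ be a compact, connected, orientable three-manifold whose boundary is a torus.
Suppose either that $b_1(M)\geq 2$, or that $b_1(M)=1$ and $\Delta_M$ has a positive real root.
Then $\pi_1(M)$ is order-universal.
\end{theorem}

We do not assume that $M$ is fibered or hyperbolic, or that $\pi_1(M)$ is bi-orderable.
Note that when $b_1(M)=1$ the group has no non-abelian free quotient, so the conclusion cannot be pulled back from a free group.

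For two large classes of manifolds the hypothesis is also necessary.
In what follows, a \emph{once-punctured surface bundle} has a compact orientable fiber with one boundary component and an orientation-preserving monodromy $h$.
For these we take $\Delta_M$ to be the characteristic polynomial of the map $h_+$ induced on the first homology of the fiber.

\begin{theorem}
\label{Thm:Dichotomy}
Let $M$ be a once-punctured surface bundle, or the exterior of a knot in $S^3$ whose Alexander polynomial has degree twice its genus.
The following are equivalent.
\begin{enumerate}
\item $\Delta_M$ has a positive real root.
\item $\pi_1(M)$ has a non-cyclic bi-orderable quotient.
\item $\pi_1(M)$ is order-universal.
\end{enumerate}
\end{theorem}

The condition on the degree holds for all fibered knots and all alternating knots~\cite{Cro59,Mur58}.
The implication from (2) to (1) is essentially the obstruction of Clay, Rolfsen, and Ito.

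When $\pi_1(M)$ is bi-orderable we obtain information about its own bi-orders.

\begin{theorem}
\label{Thm:Orders}
Let $M$ be as in Theorem~\ref{Thm:Dichotomy}, and suppose that $G=\pi_1(M)$ is bi-orderable and not cyclic.
\begin{enumerate}
\item There is a free subgroup $U\leq[G,G]$ of infinite rank such that every bi-order of $U$ extends to a bi-order of $G$.
\item For every countable bi-ordered group $\Lambda$, some bi-order of $G$ has a normal convex subgroup $C$ such that $\Lambda$ is an ordered subgroup of $G/C$.
\item No algorithm decides, given a finite list of words in the generators of $G$, whether some bi-order of $G$ makes all of them positive.
\item If $M$ is a bundle, then $G$ has non-standard bi-orders.
\end{enumerate}
\end{theorem}

This applies to the figure eight knot, and to every manifold studied in~\cite{JS}.
In particular, by part (3), the bi-orders of the figure eight knot group have no effective classification.

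\subsection{Bi-orders and homology}

Whether $h$ preserves a standard bi-order depends only on $h_+$.
Johnson and Segerman~\cite[Section~1.1]{JS} asked whether two once-punctured surface bundles with the same $h_+$ can differ in bi-orderability.
By Theorem~\ref{Thm:Dichotomy}, order-universality depends only on $h_+$.
Bi-orderability does not.

\begin{theorem}
\label{Thm:Homology}
There are once-punctured genus two surface bundles $M$ and $M'$, with monodromies $h$ and $h'$, such that $h_+=h'_+$, the group $\pi_1(M')$ is bi-orderable, and $\pi_1(M)$ is not.
\end{theorem}

The monodromies in our example are reducible.
We also note that Theorem~\ref{Thm:Main} needs the boundary: a closed torus bundle can have two positive eigenvalues, but its group is solvable.
This leaves the following open.

\begin{question}
Is every bi-orderable hyperbolic three-manifold group order-universal?
\end{question}

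\subsection{Structure of the paper}

Section~\ref{Sec:Prelim} gives a criterion for lifting the order extension property from one group to another.
Section~\ref{Sec:Free} establishes the property inside $\QQ*\QQ$, starting from an embedding method of B.~H.~Neumann~\cite{Neu60}.
Section~\ref{Sec:Walls} shows that a group is order-universal if a suitable cover carries two disjoint cocycles, which we call walls.
The idea of obtaining a free product from two disjoint cocycles goes back to work on largeness by Baumslag and Pride~\cite{BP78} and Howie~\cite{How98}.

When $b_1(M)=1$, our walls live in the cover given by the affine representation of Burde~\cite{Bur67} and de Rham~\cite{dR67}.
They are infinite, and the main difficulty is to keep them apart.
Section~\ref{Sec:Thin} supplies the necessary control.
The equations solved there are Mahler equations with a real base.
Solving such equations by Hahn series, with supports generated by piecewise linear maps, follows Roques~\cite{Roq} and Faverjon and Roques~\cite{FR}.

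We prove Theorem~\ref{Thm:Main} in Section~\ref{Sec:Main}, Theorems~\ref{Thm:Dichotomy} and~\ref{Thm:Orders} in Section~\ref{Sec:Consequences}, and Theorem~\ref{Thm:Homology} in Section~\ref{Sec:Homology}.

\section{Bi-orders and extensions}
\label{Sec:Prelim}

\subsection{Positive cones and convex subgroups}

We write $[g,h]=ghg^{-1}h^{-1}$.
The \emph{positive cone} of a bi-order is the set of elements greater than the identity.
We use the bi-orderability of free groups and the next two standard facts; see~\cite{CR16} and~\cite[Section~2]{JS}.

\begin{lemma}
\label{Lem:Extension}
Let $K$ be a normal subgroup of $G$.
Suppose that $G/K$ is bi-ordered and that $K$ has a positive cone invariant under conjugation by $G$.
Then $G$ has a bi-order in which $K$ is convex and which induces the given orders on $K$ and $G/K$. \qed
\end{lemma}

\begin{lemma}
\label{Lem:Holder}
The convex subgroups of a bi-ordered group are totally ordered by inclusion.
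Given $g\neq1$, let $C$ be the smallest convex subgroup containing $g$, and let $C'$ be the largest one not containing $g$.
Then $C'$ is the kernel of an order-preserving homomorphism $C\to\RR$, which is unique up to a positive factor. \qed
\end{lemma}

\subsection{Lifting the order extension property}

Let $K$ be a normal subgroup of $G$, and write $\bar h$ for the image of $h\in G$ in $\Gamma=G/K$.
Let $\rho\from K\to B$ be a homomorphism to some group $B$.

\begin{definition}
The \emph{support} of $g\in K$ with respect to $\rho$ is
\[
\supp(g)=\{\bar h\in\Gamma \mid \rho(hgh^{-1})\neq1\}.
\]
\end{definition}

This makes sense because changing $h$ within its coset only conjugates $\rho(hgh^{-1})$.
For $g,g'\in K$ and $h\in G$ we have
\begin{gather*}
\supp(hgh^{-1})=\supp(g)\,\bar h^{-1},\qquad
\supp(gg')\subset\supp(g)\cup\supp(g'),\\
\supp([g,g'])\subset\supp(g)\cap\supp(g').
\end{gather*}
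So if $L\leq K$ is normal in $G$, then
\[
L_0=\{g\in L\mid \supp(g)\subset\{1\}\}
\]
is a normal subgroup of $K$.

\begin{lemma}
\label{Lem:Lift}
Suppose that $\Gamma$ and $G/L$ are bi-orderable, and that every element of $L$ has finite support.
Let $U\leq L_0$.
If $\rho$ is injective on $U$ and $\rho(U)$ has the order extension property in $B$, then $U$ has the order extension property in $G$.
\end{lemma}

\begin{proof}
Let $f\from U\to\Lambda$ be a surjection onto a bi-ordered group.
By hypothesis there are a bi-ordered group $\Lambda'\geq\Lambda$ and a homomorphism $\psi\from B\to\Lambda'$ with $\psi\circ\rho=f$ on $U$.
Choose a representative $h_q\in G$ for each $q\in\Gamma$, with $h_1=1$.
Since supports are finite, we have a homomorphism
\[
L\to\bigoplus_{q\in\Gamma}\Lambda',\qquad g\mapsto\big(\psi\rho(h_qgh_q^{-1})\big)_q.
\]
Let $L_1$ be its kernel.
Fix a bi-order on $\Gamma$, and order the direct sum by the sign of the first non-trivial coordinate.

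Conjugating $g$ by an element of $G$ permutes the coordinates by a right translation of $\Gamma$, and conjugates each entry in $\Lambda'$.
Hence $L_1$ is normal in $G$, and the order on $L/L_1$ is invariant under $G$.
By Lemma~\ref{Lem:Extension} it extends to a bi-order on $G/L_1$.

An element $u\in U$ has entry $f(u)$ at $q=1$, and its other entries are trivial.
So the image of $U$ in $G/L_1$ is identified with $\Lambda$, as an ordered group, by $f$.
\end{proof}

\section{Subgroups of free products}
\label{Sec:Free}

\subsection{The free group of rank two}

The next lemma is a variation on Neumann's embedding theorem~\cite{Neu60}.
The exponents need some care, since we cannot assume that bi-ordered groups have roots.

\begin{lemma}
\label{Lem:Neumann}
Let $F_2=\langle\alpha,\beta\rangle$ be free, and let $d$ and $e$ be positive integers.
The commutator subgroup of $\langle\alpha^d,\beta^e\rangle$ contains a free subgroup of infinite rank with the order extension property in $F_2$.
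\end{lemma}

\begin{proof}
Put $p_i=e(2^i-1)$ for $i\geq0$, and
\[
v_i=[\beta^{p_i}\alpha^d\beta^{-p_i},\alpha^d]\qquad\text{for } i\geq1.
\]
Let $a_1,a_2,\dots$ be any elements of any bi-ordered group $\Lambda$.
It suffices to find a homomorphism from $F_2$ to a bi-ordered overgroup of $\Lambda$ that sends each $v_i$ to $a_i$.
Indeed, taking $\Lambda$ to be free then shows that the $v_i$ are a free basis of the subgroup they generate.

Consider the group of functions $f\from\ZZ\to\Lambda$ that are trivial at all sufficiently negative integers, ordered by their first non-trivial value.
Let $\Lambda^\sharp$ be its extension by a shift $\sigma$, with $(\sigma f\sigma^{-1})(n)=f(n+1)$.
By Lemma~\ref{Lem:Extension} this is bi-ordered.
It contains $\Lambda$ as the ordered subgroup of functions supported at $0$.

Define $f_i(dk)=a_i^{k-1}$ for $k\geq1$, and let $f_i$ be trivial elsewhere.
The values of $f_i$ commute, so $[f_i\sigma^df_i^{-1},\sigma^d]$ is the function
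\[
n\mapsto f_i(n)\,f_i(n+d)^{-2}\,f_i(n+2d).
\]
This equals $a_i$ at $0$ and is trivial elsewhere.

Now map $F_2$ to $(\Lambda^\sharp)^\sharp$.
Send $\beta$ to the outer shift.
Send $\alpha$ to the function $\ZZ\to\Lambda^\sharp$ with value $\sigma$ at $p_0=0$, value $f_i\sigma f_i^{-1}$ at $p_i$ for $i\geq1$, and trivial values elsewhere.
Then $v_i$ is sent to the function $n\mapsto[\alpha(n+p_i)^d,\alpha(n)^d]$.
A non-trivial value requires $n=p_j$ and $n+p_i=p_k$ for some $j$ and $k$.
This gives $2^i+2^j=2^k+1$, and so $j=0$.
The value at $n=0$ is $[f_i\sigma^df_i^{-1},\sigma^d]=a_i$.
\end{proof}

\subsection{The free product of two copies of the rationals}

From now on, $B=X*Y$, where $X=\{x^r\mid r\in\QQ\}$ and $Y=\{y^r\mid r\in\QQ\}$ are copies of $\QQ$.
This group is the increasing union of the free groups $\langle x^{1/n!},y^{1/n!}\rangle$, so it is locally free.

\begin{lemma}
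\label{Lem:Commute}
If $N_1$ and $N_2$ are non-trivial normal subgroups of a non-abelian subgroup $B_0\leq B$, then $[N_1,N_2]\neq1$.
\end{lemma}

\begin{proof}
Some finitely generated non-abelian subgroup of $B_0$ meets both $N_1$ and $N_2$ non-trivially.
This subgroup is free.
So its non-trivial elements have cyclic centralizers, and it has no non-trivial cyclic normal subgroup.
\end{proof}

\begin{proposition}
\label{Prop:Subgroups}
Every non-abelian subgroup $N$ of $B$ contains a free subgroup of infinite rank with the order extension property in $B$.
\end{proposition}

\begin{proof}
\emph{Step 1: a graph.}
Let $D_m$ be the $m$th derived subgroup of $B$, for $m\geq1$.
It acts freely on the Bass--Serre tree of $B$, so it is free, and $\bigcap D_m=1$.
Let $\mathcal G_m$ be the quotient of the tree by $D_m$.
The group $B/D_m$ acts freely and transitively on the edges of $\mathcal G_m$.
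We identify the edges with the elements of $B/D_m$, and orient each one away from its vertex of type $X$.
Then $D_m/D_{m+1}=H_1(\mathcal G_m)$ is a submodule of $\ZZ[B/D_m]$.
If $B/D_m$ is bi-ordered, this module has an invariant order given by the leading coefficient.
Starting from $B/D_1\cong\QQ^2$, Lemma~\ref{Lem:Extension} shows that every $B/D_m$ is bi-orderable.

Choose $g\in N$ with $g\neq1$.
Since $N$ is not solvable, it meets every $D_m$ non-trivially.
So we can choose $m$ and $v\in N$ such that $g\notin D_m$ and $v\in D_m-D_{m+1}$.
Write $D=D_m$, $\mathcal G=\mathcal G_m$, and $Z=B/D$, and fix a bi-order on $Z$.

Let $o$ be the vertex of the tree fixed by $X$.
For $h\in B$, let $P(h)$ be the projection to $\mathcal G$ of the geodesic from $o$ to $ho$.
The path $P(hh')$ is homotopic, relative to its endpoints, to $P(h)$ followed by $\bar hP(h')$.
The homology class of the loop $P(v)$ is a non-zero chain $\sum_z c(z)z$.
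Let $\Sigma\subset Z$ be the support of $c$, with greatest element $z_+$ and least element $z_-$.

\emph{Step 2: two labeled edges.}
Let $j$ be a large integer.
Label the edge $\varepsilon_1=z_+$ by $\alpha$, and the edge $\varepsilon_2=\bar g^jz_-$ by $\beta$.
Reading labels along loops defines a homomorphism $\rho\from D\to F_2$.
For $u\in D$ and $h\in B$, the element $\rho(huh^{-1})$ is conjugate to the word read along $\bar hP(u)$.
Hence every element of $D$ has finite support.

Since $\bar g$ has infinite order and $j$ is large, no translate of $P(v)$ crosses both labeled edges.
So $zP(v)$ reads either $\alpha^{c(z^{-1}\varepsilon_1)}$ or $\beta^{c(z^{-1}\varepsilon_2)}$.
It follows that
\[
\supp(v)\subset S_+\cup\bar g^jS_-,\qquad\text{where } S_\pm=z_\pm\Sigma^{-1}.
\]
Put $v'=g^jvg^{-j}$.
Then $\supp(v')\subset S_+\bar g^{-j}\cup\bar g^jS_-\bar g^{-j}$.

Every element of $S_+$ is at least $1$, and every element of $S_-$ is at most $1$.
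So $S_+\cap\bar g^jS_-\bar g^{-j}\subset\{1\}$.
A point in any of the other three intersections gives an equation $s=s'\bar g^{-j}$ or $\bar g^js\bar g^j=s'$, with $s$ and $s'$ in the finite set $S_+\cup S_-$.
By monotonicity, each such equation holds for at most one $j$.
Therefore, for large $j$,
\begin{equation}
\label{Eq:OnePoint}
\supp(v)\cap\supp(v')\subset\{1\}.
\end{equation}

\emph{Step 3: the words read by $v$ and $v'$.}
We have $\rho(v)=\alpha^{c(z_+)}$ and $\rho(v')=w\beta^{c(z_-)}w^{-1}$, where $w$ is read along the concatenation of the paths $\bar g^iP(g)$ for $0\leq i<j$.
The edge $\varepsilon_1$ lies on $\bar g^iP(g)$ only when $i$ is in a fixed finite set.
The edge $\varepsilon_2$ lies on it only when $i-j$ is in a fixed finite set.
So, for large $j$, we have $w=\alpha^k\beta^l$ for some $k$ and $l$.
After conjugating $\rho$ by $\alpha^{-k}$, which does not change supports, we get
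\[
\rho(\langle v,v'\rangle)=\langle\alpha^d,\beta^e\rangle,\qquad d=|c(z_+)|,\quad e=|c(z_-)|.
\]

By \eqref{Eq:OnePoint}, every element of the commutator subgroup of $\langle v,v'\rangle$ has support in $\{1\}$.
Lift a basis of the free group given by Lemma~\ref{Lem:Neumann} to this commutator subgroup.
The lifts generate a free subgroup of $N$ on which $\rho$ is injective.
Lemma~\ref{Lem:Lift}, applied to the group $B$ with $K=L=D$, completes the proof.
\end{proof}

\section{Walls}
\label{Sec:Walls}

Let $G$ be a group with a fixed finite presentation.
Let $K$ be a normal subgroup such that $\Gamma=G/K$ is bi-orderable.
The Cayley graph of $\Gamma$ has an edge from $q$ to $q\bar s$ for each $q\in\Gamma$ and each generator $s$ of $G$.

Let $\QQ^\Gamma$ be the module of all functions $\Gamma\to\QQ$, with action $(\gamma w)(q)=w(q\gamma)$.
A \emph{cocycle} is a map $\delta$ from $G$ to a $\Gamma$-module satisfying $\delta(gh)=\delta(g)+\bar g\,\delta(h)$.
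Its restriction to $K$ is a homomorphism, and $\delta(hgh^{-1})=\bar h\,\delta(g)$ for $g\in K$.

A cocycle $\delta\from G\to\QQ^\Gamma$ gives the edge from $q$ to $q\bar s$ the weight $\delta(s)(q)$.
Then $\delta(g)(q)$ is the signed total weight of any path that starts at $q$ and spells a word for $g$.
The \emph{wall} of $\delta$ is the set of edges of non-zero weight.

\begin{definition}
\label{Def:Separated}
Two cocycles $\delta_1,\delta_2\from G\to\QQ^\Gamma$ are \emph{separated} if the following hold.
\begin{enumerate}
\item[(W1)] No edge, and no loop spelling a relator, meets both walls.
\item[(W2)] For each word, only finitely many of the paths spelling it meet both walls.
\item[(W3)] For each $i$, some loop with non-zero total $\delta_i$-weight misses the other wall.
\item[(W4)] Each of the modules $\delta_i(K)$ has a $\Gamma$-invariant positive cone.
\end{enumerate}
\end{definition}

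\begin{proposition}
\label{Prop:Walls}
If $G$ has a separated pair of cocycles, then $G$ is order-universal.
\end{proposition}

\begin{proof}
Label each edge in the first wall by $x^r$, and each edge in the second wall by $y^r$, where $r$ is its weight.
By (W1), a loop spelling a relator reads labels from only one factor of $B$, and its total weight is zero.
So it reads the identity.
Thus reading along loops based at $1$ defines a homomorphism $\rho\from K\to B$.

Let $L=\{g\in K\mid\delta_1(g)=\delta_2(g)=0\}$.
This is normal in $G$ and contains $[K,K]$.
By (W4) and Lemma~\ref{Lem:Extension}, the group $G/L$ is bi-orderable.
Fix a word for $g\in L$.
The element $\rho(hgh^{-1})$ is conjugate to the element read along the loop at $\bar h$ that spells this word.
This is trivial unless the loop meets both walls.
By (W2), every element of $L$ therefore has finite support.

By (W3), the group $B_0=\rho(K)$ contains conjugates of non-trivial elements of both $X$ and $Y$.
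So $B_0$ is not abelian, and some $g\in L$ has $\rho(g)\neq1$.
Fix a bi-order on $\Gamma$.
Let $L^+$ and $L^-$ consist of the elements of $L$ with support in $\{q\geq1\}$ and $\{q\leq1\}$ respectively.
These are normal subgroups of $K$, and $[L^+,L^-]\leq L_0$.
One conjugate of $g$ has $1$ as the least element of its support, and another has $1$ as the greatest.
So both $\rho(L^+)$ and $\rho(L^-)$ are non-trivial normal subgroups of $B_0$.

By Lemma~\ref{Lem:Commute}, the group $\rho(L_0)$ is non-trivial.
Applying that lemma twice more, we find that $N=\rho([L_0,L_0])$ is non-trivial and then that it is non-abelian.
Take the free subgroup of $N$ given by Proposition~\ref{Prop:Subgroups}, and lift a basis of it to $[L_0,L_0]$.
By Lemma~\ref{Lem:Lift}, the lifts generate the required subgroup of $[G,G]$.
\end{proof}

\section{Thin sets and a divisible module}
\label{Sec:Thin}

Throughout this section we fix a real number $\lambda>1$.
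Let $\PL$ be the group of increasing piecewise affine homeomorphisms of $\RR$ with finitely many pieces and with all slopes in $\lambda^\ZZ$.

\subsection{Thin sets}

\begin{definition}
A \emph{gauge} is a closed countable set $T\subset[0,\infty)$ with $0\in T$ and $\lambda T=T$.
A set $E\subset\RR$ is \emph{thin}, with gauge $T$, if it is closed and well-ordered, and if for each $p\in\RR$ there is an $\epsilon>0$ such that
\begin{equation}
\label{Eq:Thin}
E\cap(p-\epsilon,p]\subset p-T.
\end{equation}
\end{definition}

Thin sets are countable and bounded below.
Finite sets are thin, and a finite union of thin sets is thin with the union of the gauges.
The image of a thin set under an element of $\PL$ is thin with the \emph{same} gauge.

\begin{lemma}
\label{Lem:Orbit}
Let $E_0$ be thin.
Let $\psi_1,\dots,\psi_k\in\PL$ satisfy $\psi_i(s)\geq s$ for all $s$.
Then $E_0$ lies in a thin set $E$ such that $\psi_i(E)\subset E$ for each $i$.
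\end{lemma}

\begin{proof}
Let $E_\infty$ be the union of the images of $E_0$ under all positive words in the $\psi_i$, including the empty word.
Let $E$ be its closure.

Consider a sequence of points $w_n(s_n)$, where $w_n$ is a word and $s_n\in E_0$.
We may pass to a subsequence on which $s_n$ is non-decreasing.
Higman's lemma~\cite{Hig52} says that in any infinite sequence of words over a finite alphabet, some word $w_n$ is obtained from a later word $w_{n'}$ by deleting letters.
Each letter is increasing and moves no point downward, so $w_n(s_n)\leq w_{n'}(s_{n'})$.
Thus $E_\infty$ has no infinite decreasing sequence.
So it is well-ordered, and hence so is $E$.

It remains to find a gauge.
Let $P$ be the set of points $p$ such that some $\psi_i$ fixes $p$ and has slope different from $1$ just to the left of $p$.
This set is finite.
Let $T$ be any gauge for $E_0$.
Call a point $p$ \emph{bad} for $T$ if \eqref{Eq:Thin} fails for every $\epsilon$.
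Bad points lie in $E$, so if there are any then there is a least one, $p$.
We claim that $p\in P$, and that $p$ is not bad for some larger gauge.
Enlarging the gauge creates no new bad points, so the lemma follows by applying the claim at most $|P|$ times.

Let $I$ be the set of indices $i$ with $\psi_i(p)=p$.
For $i\in I$, the slope $\kappa_i$ of $\psi_i$ just to the left of $p$ is at most $1$.
Let $\kappa$ be the least of these slopes, or $1$ if $I$ is empty.
For $i\notin I$, the point $\psi_i^{-1}(p)$ is less than $p$, and so is not bad.
We can therefore choose $\epsilon>0$ with the following properties.
\begin{itemize}
\item The set $E_0$, and each $\psi_i(E)$ with $i\notin I$, meets $(p-\epsilon,p]$ in a subset of $p-T$.
\item Each $\psi_i$ with $i\in I$ is affine on $[p-\epsilon/\kappa,p]$.
\end{itemize}

Take a point $p-r\in E_\infty$ with $0<r<\epsilon$, and write it as a word applied to a point of $E_0$.
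Remove the outermost letter repeatedly, for as long as its index is in $I$ and the current point is in $(p-\epsilon,p)$.
Each removal divides the distance to $p$ by some $\kappa_i\in\lambda^\ZZ$.
If we stop inside $(p-\epsilon,p)$, then we stop in $p-T$, and so $r\in T$.
Otherwise we stop in the compact countable set $C=E\cap[p-\epsilon/\kappa,p-\epsilon]$.
In either case $r$ lies in the gauge
\[
T'=T\cup\bigcup_{n\in\ZZ}\lambda^n(p-C).
\]
Since $T'$ is closed, $p$ is not bad for $T'$.
Finally, if $p\notin P$ then every $\kappa_i$ is $1$ and the second case never occurs.
Then $p$ would not be bad for $T$.
This proves the claim.
\end{proof}

\begin{lemma}
\label{Lem:Apart}
Suppose that $E^+$ and $-E^-$ are thin, with gauges $T^+$ and $T^-$.
Let $J\subset(0,\infty)$ be a compact interval disjoint from $T^++T^-$.
Then $\lambda^n(E^--E^+)$ meets $J$ for only finitely many integers $n$.
\end{lemma}

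Here $E^--E^+$ denotes the set of differences.

\begin{proof}
The set $E^--E^+$ is bounded above, so the integers in question are bounded below.
Suppose that $\lambda^{n_k}(s_k^--s_k^+)\in J$, with $s_k^\pm\in E^\pm$ and $n_k\to\infty$.
Then $s_k^--s_k^+\to0$, so both sequences are bounded.
After passing to a subsequence, $s_k^+$ is non-decreasing and $s_k^-$ is non-increasing.
They have a common limit $p$.
For large $k$ we have $p-s_k^+\in T^+$ and $s_k^--p\in T^-$.
Thus $\lambda^{n_k}(s_k^--s_k^+)\in T^++T^-$, a contradiction.
\end{proof}

\subsection{The module}

Let $\Gamma$ be a group of affine maps of the form $\gamma(s)=\lambda^ns+b$, with $n\in\ZZ$.
Write $\deg\gamma=n$.
Let $A\leq\RR$ be the subgroup of translations in $\Gamma$, and let $O$ be the orbit of $0$ under $\Gamma$.

\begin{definition}
Let $W^+$ be the set of families $w=(w_s)_{s\in O}$ of polynomials $w_s\in\QQ[n]$ such that $\{s\mid w_s\neq0\}$ lies in a thin set.
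We make $W^+$ a left $\QQ[\Gamma]$-module by
\[
(\gamma w)_s(n)=w_{\gamma^{-1}(s)}(n+\deg\gamma).
\]
Define $W^-$ in the same way, but requiring that $\{-s\mid w_s\neq0\}$ lie in a thin set.
\end{definition}

\begin{proposition}
\label{Prop:Module}
Let $W$ be either $W^+$ or $W^-$.
\begin{enumerate}
\item $W$ has a $\Gamma$-invariant positive cone.
\item Every non-zero element of $\QQ[A]$ acts injectively on $W$.
\item Every non-zero element of $\QQ[\Gamma]$ acts surjectively on $W$.
\end{enumerate}
\end{proposition}

\begin{proof}
Conjugating $\Gamma$ by $s\mapsto-s$ exchanges the two cases, so we take $W=W^+$.
For $w\neq0$, let $s(w)$ be the least $s$ with $w_s\neq0$.
Call $w$ positive if $w_{s(w)}$ has positive leading coefficient.
This proves (1).
If $r\in\QQ[A]$ is non-zero and $b$ is the least translation appearing in $r$, then $(rw)_{s(w)+b}$ is a non-zero multiple of $w_{s(w)}$.
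This proves (2).

For (3), let $r=\sum_{\gamma\in\Theta}a_\gamma\gamma$, where $\Theta$ is finite and non-empty and each $a_\gamma$ is non-zero.
Let $u\in W$ vanish outside a thin set $E'$.
We solve $rw=u$.

The map $m(s)=\min_{\gamma\in\Theta}\gamma(s)$ lies in $\PL$, and restricts to a bijection of $O$.
The maps $\psi_\gamma=m^{-1}\circ\gamma$, for $\gamma\in\Theta$, satisfy $\psi_\gamma(s)\geq s$.
By Lemma~\ref{Lem:Orbit} there is a thin set $E\supset m^{-1}(E')$ with $\psi_\gamma(E)\subset E$ for each $\gamma$.
For $s\in O$, the equation $(rw)_{m(s)}=u_{m(s)}$ reads
\[
\sum_{\psi_\gamma(s)=s}a_\gamma\,w_s(n+\deg\gamma)
=u_{m(s)}(n)-\sum_{\psi_\gamma(s)>s}a_\gamma\,w_{\psi_\gamma^{-1}(s)}(n+\deg\gamma).
\]
Set $w_s=0$ for $s\notin E$.
For such $s$ both sides vanish, because $m(s)\notin E'$ and $\psi_\gamma^{-1}(s)\notin E$.

For $s\in E\cap O$, the right side involves $w$ only at points less than $s$.
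The sum on the left is non-empty.
The maps $\gamma$ appearing in it agree at $s$, so they have distinct degrees.
Thus the left side is a non-zero Laurent polynomial in the shift $\sigma\from p(n)\mapsto p(n+1)$, applied to $w_s$.
On $\QQ[n]$ the operator $\sigma-1$ is surjective and locally nilpotent, so every non-zero Laurent polynomial in $\sigma$ is surjective.
Since $E$ is well-ordered, we can define $w_s$ by transfinite recursion.
\end{proof}

\section{Proof of Theorem~\ref{Thm:Main}}
\label{Sec:Main}

Let $G=\pi_1(M)$, with base point on $\bdy M$, and fix a finite presentation.
By Proposition~\ref{Prop:Walls} it suffices to find a separated pair of cocycles.
Recall that, by duality, the map $H^1(M;\QQ)\to H^1(\bdy M;\QQ)$ has rank one.

\subsection{Higher first Betti number}

Suppose that $b_1(M)\geq2$.
Then there is a surjection $G\to\Gamma=\ZZ$ that kills $\pi_1(\bdy M)$.
Let $K$ be its kernel, and let $R=\QQ[\Gamma]$.
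The module $H_1(\bdy M;R)$ is free of rank two.
If $H_1(M;R)$ were torsion, then so would be $H^1(M;R)$, and hence $H_2(M,\bdy M;R)$ by duality.
This contradicts the exact sequence of the pair.

So there is a non-zero homomorphism $H_1(M;R)\to R$.
By the universal coefficient theorem it comes from a cocycle $\delta_1\from G\to R$ that is non-zero on $K$.
Identify $R$ with the module of finitely supported functions on $\ZZ$.
The wall of $\delta_1$ is then finite.
Put $\delta_2(g)(q)=\delta_1(g)(q-b)$.
Conditions (W1) and (W3) hold when the integer $b$ is large.
Condition (W2) holds because the walls are finite, and leading coefficients give (W4).
This proves the theorem when $b_1(M)\geq2$.

\subsection{The affine quotient}

From now on, $b_1(M)=1$ and $\Delta_M$ has a positive root.
Let $\deg\from G\to\ZZ$ be a surjection, and let $N$ be its kernel.
Up to a unit, $\Delta_M$ is the characteristic polynomial of the deck transformation on the finite-dimensional space $H_1(N;\RR)$.
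Also $\Delta_M(1)\neq0$.
So, after possibly changing the sign of $\deg$, there are a number $\lambda>1$ and a non-zero homomorphism $\omega\from N\to\RR$ with
\[
\omega(ghg^{-1})=\lambda^{\deg g}\,\omega(h)\qquad\text{for } g\in G,\ h\in N.
\]
Choose $t\in G$ of degree one.
For $h\in N$, send $ht^n$ to the map $s\mapsto\lambda^ns+\omega(h)$.
This is a homomorphism.
Let $\Gamma$ be its image and $K$ its kernel.

The translation subgroup $A=\omega(N)$ is non-zero and invariant under multiplication by $\lambda^{\pm1}$.
So it is dense in $\RR$.
By Lemma~\ref{Lem:Extension}, the group $\Gamma\cong A\rtimes\ZZ$ is bi-orderable.

Choose a basis $\mu,c$ of $\pi_1(\bdy M)$ with $\deg\mu>0$ and $\deg c=0$.
After conjugating by a translation, we may assume that $\bar\mu$ fixes $0$.
The translation $\bar c$ commutes with $\bar\mu$, so it is trivial.

\subsection{The cocycles}

\begin{lemma}
\label{Lem:Cocycles}
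There are cocycles $\delta^\pm\from G\to W^\pm$ that are non-zero on $K$.
\end{lemma}

\begin{proof}
Let $W$ be either $W^+$ or $W^-$.
Let $R$ be the ring obtained from $\QQ[\Gamma]$ by inverting the non-zero elements of $\QQ[A]$.
This is a skew Laurent polynomial ring over the fraction field of $\QQ[A]$.
Hence it is a left and right principal ideal domain, and it is flat over $\QQ[\Gamma]$.
The involution $\gamma\mapsto\gamma^{-1}$ extends to $R$.
Such coefficient rings were introduced into knot theory by Cochran~\cite{Coc04}.

By Proposition~\ref{Prop:Module}, $W$ is a divisible left $R$-module.
By Baer's criterion it is injective.
Therefore
\[
H^1(G;W)=H^1(M;W)=\Hom_R(H_1(M;R),W).
\]
By flatness, $H_1(M;R)=R\otimes_{\ZZ[\Gamma]}H_1(K)$ is generated by the classes of elements of $K$.
So it suffices to find a non-zero homomorphism $H_1(M;R)\to W$.

If the finitely generated module $H_1(M;R)$ is not torsion, then it has $R$ as a direct summand, and we are done.
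Suppose that it is torsion.
We have $H_0(M;R)=0$, because $\gamma-1$ is invertible in $R$ for any non-trivial translation $\gamma$.
The universal coefficient sequence
\[
0\to\Ext^1_R(H_0(M;R),R)\to H^1(M;R)\to\Hom_R(H_1(M;R),R)\to0
\]
then gives $H^1(M;R)=0$.
By duality, $H_2(M,\bdy M;R)=0$.
So $H_1(\bdy M;R)$ injects into $H_1(M;R)$.

Since $\bar c=1$ and $\bar\mu\neq1$, we have $H_1(\bdy M;R)\cong R/R(\bar\mu-1)$.
Define $w\in W$ by $w_0=1$ and $w_s=0$ for $s\neq0$.
This element is fixed by $\bar\mu$, so $1\mapsto w$ defines a non-zero homomorphism $H_1(\bdy M;R)\to W$.
Since $W$ is injective, it extends to $H_1(M;R)$.
\end{proof}

\subsection{Separating the walls}

For $b\in A$, define
\[
\ev_b\from W^\pm\to\QQ^\Gamma,\qquad \ev_b(w)(q)=w_{q^{-1}(b)}(\deg q).
\]
This map is $\Gamma$-equivariant.
For each $s\in O$ there are infinitely many $q$ with $q^{-1}(b)=s$, because $\bar\mu$ fixes $0$, and these $q$ have distinct degrees.
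So if $w\neq0$, then $\ev_b(w)$ is non-zero at infinitely many points.
In particular, $\ev_b$ is injective.

\begin{lemma}
\label{Lem:Separate}
For some $b\in A$, the cocycles $\delta_1=\ev_0\circ\,\delta^+$ and $\delta_2=\ev_b\circ\,\delta^-$ are separated.
\end{lemma}

\begin{proof}
Choose sets $E^\pm$, with $E^+$ and $-E^-$ thin, such that the value of $\delta^\pm$ on each generator of $G$ vanishes outside $E^\pm$.
Let $T^+$ and $T^-$ be the gauges.
The set $T^++T^-$ is closed and countable.
So there is a compact interval $J\subset(0,\infty)$, of positive length, that is disjoint from it.
We will choose $b$ in $A\cap J$.

For a word $u$, let $E_u^\pm$ be the union of the sets $\gamma(E^\pm)$, where $\gamma$ runs over the images in $\Gamma$ of the prefixes of $u$.
We include the empty prefix and $u$ itself.
The sets $E_u^+$ and $-E_u^-$ are thin, with gauges $T^+$ and $T^-$ that do not depend on $u$.

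Consider the path that starts at $q$ and spells $u$.
If it meets the first wall, then $q^{-1}(0)\in E_u^+$.
If it meets the second wall, then $q^{-1}(b)\in E_u^-$.
Writing $n=\deg q$, we have $q^{-1}(b)=q^{-1}(0)+\lambda^{-n}b$.
So if the path meets both walls, then
\begin{equation}
\label{Eq:Both}
q^{-1}(0)\in E_u^+\cap(E_u^--\lambda^{-n}b),
\qquad\text{and so}\qquad
b\in\lambda^n(E_u^--E_u^+).
\end{equation}

By Lemma~\ref{Lem:Apart}, only finitely many of the sets $\lambda^n(E_u^--E_u^+)$ meet $J$.
Each of them is countable.
Each is also closed, since $E_u^-$ and $-E_u^+$ are closed and bounded above.
So each is nowhere dense.
As $A$ is dense, we can choose $b\in A\cap J$ outside all of these sets, for each of the finitely many words $u$ that are generators or relators.
This gives (W1).

Now let $u$ be any word.
By Lemma~\ref{Lem:Apart}, only finitely many $n$ occur in \eqref{Eq:Both}.
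For each of them, the set $E_u^+\cap(E_u^--\lambda^{-n}b)$ is well-ordered in both directions, and so is finite.
Since $q$ is determined by $n$ and $q^{-1}(0)$, we obtain (W2).

Choose $g\in K$ with $\delta^+(g)\neq0$, and fix a word for $g$.
Infinitely many of the loops spelling this word have non-zero total $\delta_1$-weight.
By (W2), one of them misses the second wall.
The same argument applies to $\delta_2$, and gives (W3).
Finally, (W4) follows from Proposition~\ref{Prop:Module}(1) and the injectivity of the evaluation maps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
The case $b_1(M)\geq2$ was treated above.
The case $b_1(M)=1$ follows from Lemma~\ref{Lem:Separate} and Proposition~\ref{Prop:Walls}.
\end{proof}

\section{Quotients and bi-orders}
\label{Sec:Consequences}

\subsection{Proof of Theorem~\ref{Thm:Dichotomy}}

For a bundle, $1$ is a root of $\Delta_M$ exactly when $b_1(M)\geq2$.
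So (1) implies (3) by Theorem~\ref{Thm:Main}.
Clearly (3) implies (2).
To show that (2) implies (1), we adapt the arguments of~\cite{CR12,Ito17} to quotients.

Let $S$ be a fiber, or a Seifert surface of minimal genus, and let $M_S$ be $M$ cut along $S$.
Both inclusions of $S$ into $M_S$ induce isomorphisms on rational first homology.
For a knot, this is because the condition on the degree says that the Seifert matrix is non-singular.
Let $N$ be the kernel of the map $G=\pi_1(M)\to\ZZ$ dual to $S$, and let $t$ be the stable letter of the splitting along $S$.
Then $N$ is generated by the groups $H_n=t^n\pi_1(M_S)t^{-n}$, and $H_n\cap H_{n+1}$ contains a copy $S_n$ of $\pi_1(S)$.

Let $\Pi$ be a non-cyclic bi-ordered quotient of $G$.
Then each $H_n$ has non-trivial image in $\Pi$.
Let $C_n$ be the smallest convex subgroup containing this image.
As $H_n$ is finitely generated, $C_n$ is the smallest convex subgroup containing the image of a single generator.
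By Lemma~\ref{Lem:Holder} there is an order-preserving homomorphism $\omega_n\from C_n\to\RR$ which is non-zero on the image of $H_n$, and whose kernel contains every smaller convex subgroup.

By the condition on homology, $\omega_n$ is non-zero on the images of both $S_{n-1}$ and $S_n$.
So $C_n$ is contained in both $C_{n-1}$ and $C_{n+1}$, and all of the $C_n$ coincide.
Thus $\omega_0$ pulls back to a non-zero homomorphism $N\to\RR$.
By the uniqueness in Lemma~\ref{Lem:Holder}, conjugation by $t$ multiplies it by a positive number.
Hence $\Delta_M$ has a positive root. \qed

\subsection{Proof of Theorem~\ref{Thm:Orders}}

By Theorem~\ref{Thm:Dichotomy}, the group $G$ is order-universal.
Let $U$ be as in Definition~\ref{Def:Universal}.
Let $f\from U\to\Lambda$ be a surjection onto a bi-ordered group, and extend it to a surjection $G\to\Pi$ with kernel $C$.
Any bi-order of $G$ restricts to a $G$-invariant order on $C$.
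By Lemma~\ref{Lem:Extension}, there is a bi-order of $G$ in which $C$ is convex and which induces the given order on $\Pi$.
In this bi-order,
\begin{equation}
\label{Eq:PullBack}
f(g)<f(g')\quad\text{implies}\quad g<g',\qquad\text{for } g,g'\in U.
\end{equation}
This proves (2).
Taking $f$ to be the identity proves (1).

For (4), map $U$ onto the bi-ordered group generated by the maps $s\mapsto s+1$ and $s\mapsto3s$.
By \eqref{Eq:PullBack}, there are a bi-order of $G$ and elements $g,h\in U$ with $1<g<[h,g]$.
These elements lie in the fiber group.
Some term of its lower central series contains $[h,g]$ but not $g$, and this term is not convex.

For (3), we use the theorem of Bludov and Glass~\cite{BG12} that there is a finitely presented bi-orderable group
\[
\Lambda_0=\langle a_1,\dots,a_k\mid r_1,\dots,r_l\rangle
\]
with unsolvable word problem.
Name $k+2$ of the basis elements of $U$ as $a_1,\dots,a_k,u,v$, and fix words representing them.
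Put $z=[u,v]$.
Given a word $w$ in the $a_i$, consider the inequalities
\begin{equation}
\label{Eq:System}
1<v<u<w,\qquad z^{-1}<r_j<z,\qquad a_i^{\pm1}ua_i^{\mp1}<u^2,
\end{equation}
for all $i$ and $j$.
Each of them says that a certain word is positive.
It suffices to show that some bi-order of $G$ satisfies \eqref{Eq:System} if and only if $w\neq1$ in $\Lambda_0$.

Suppose that $w\neq1$ in $\Lambda_0$.
Bi-order $\Lambda_0$ so that $w>1$.
Give the free group $\langle u,v\rangle$ a standard bi-order with $1<v<u$ and $z>1$.
Order $\Lambda_0\times\langle u,v\rangle$ lexicographically, comparing first in $\Lambda_0$.
This group is a quotient of $U$, and \eqref{Eq:System} holds in it.
By \eqref{Eq:PullBack}, the system \eqref{Eq:System} holds in some bi-order of $G$.

Conversely, suppose that a bi-order of $G$ satisfies \eqref{Eq:System}.
Let $C$ and $C'$ be the convex subgroups given by Lemma~\ref{Lem:Holder} for the element $u$.
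Then $v\in C$, so $z\in C'$, and so every $r_j$ lies in $C'$.
The last inequalities in \eqref{Eq:System} show that each $a_i$ normalizes $C$, and hence normalizes $C'$.
If $w=1$ in $\Lambda_0$, it follows that $w\in C'$.
Since $1<u<w$ and $u\notin C'$, this is impossible. \qed

\section{Two bundles with the same action on homology}
\label{Sec:Homology}

We prove Theorem~\ref{Thm:Homology} by ordering the group of an infinite cyclic cover of the fiber.
Johnson and Le~\cite{JL} use a similar strategy for braids, with the Burau representation in place of the matrix $J(x)$ below.

\subsection{The monodromies}

Let $S$ have genus two and one boundary component.
Choose simple closed curves $a,b,c,d$ such that $a$ meets $b$ once, $c$ meets $d$ once, and there are no other intersections.
Let $b'$ be the band sum of $b$ and $c$ along an arc whose interior misses all four curves.
Then $b'$ meets $a$ once.
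Let $\gamma$ be the boundary of a regular neighborhood of $a\cup b'$.
Writing $T$ for right-handed Dehn twists, put
\[
h=T_cT_d\qquad\text{and}\qquad h'=T_\gamma T_cT_d.
\]
Since $\gamma$ is separating, $h_+=h'_+$.

The map $h$ preserves a one-holed torus containing $c\cup d$, and acts on its homology with characteristic polynomial $t^2-t+1$.
The group of the corresponding bundle is a subgroup of $\pi_1(M)$, and is not bi-orderable by Theorem~\ref{Thm:Dichotomy}.
So $\pi_1(M)$ is not bi-orderable.

\subsection{The action on the cyclic cover}

Let $\hat S\to S$ be the infinite cyclic cover dual to $b$, with deck transformation $x$, and let $K=\pi_1(\hat S)$.
The module $V=H_1(\hat S)$ is free over $\ZZ[x^{\pm1}]$, with a basis of lifts $\hat b,\hat c,\hat d$.
Choose the lifts and orientations so that $\hat c$ meets $\hat d$, and so that a lift of $b'$ has class $\hat b+\hat c$.
Cutting the neighborhood of $a\cup b'$ along $b'$ gives a pair of pants.
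A lift of this is bounded by a lift $\hat\gamma$ of $\gamma$ and two consecutive lifts of $b'$.
So we may take $\hat\gamma=(x-1)(\hat b+\hat c)$.

The twist about any one of $c$, $d$, and $\gamma$ lifts to the product of the twists about all of its lifts.
For a curve $e$ this acts on $V$ by $v\mapsto v+\sum_i\langle x^i\hat e,v\rangle\,x^i\hat e$, where $\langle\cdot,\cdot\rangle$ is the suitably signed intersection pairing.
Orient $\hat d$ so that $\langle\hat c,\hat d\rangle=1$.
Each of the three twists then moves only one basis element:
\[
T_c(\hat d)=\hat d+\hat c,\qquad
T_d(\hat c)=\hat c-\hat d,\qquad
T_\gamma(\hat d)=\hat d+(2-x-x^{-1})(\hat b+\hat c).
\]
Let $J(x)$ be the matrix of the lift of $h'$ on $V$.
It fixes $\hat b$.
Modulo $\hat b$, it is
\[
\begin{pmatrix}1&3-x-x^{-1}\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\-1&1\end{pmatrix},
\]
which has determinant $1$ and trace $x+x^{-1}-1$.
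So for each real $\xi>3$, all eigenvalues of $J(\xi)$ are real and positive.

\subsection{The bi-order}

The subgroup $K$ is normal in $G'=\pi_1(M')$, and $G'/K\cong\ZZ^2$.
The two generators of this quotient act on $V$ by $x$ and $J(x)$.
Let $K_n$ be the lower central series of the free group $K$, so that $\bigcap K_n=1$.
The Magnus expansion embeds $K_n/K_{n+1}$ in $V^{\otimes n}$, compatibly with all automorphisms of $K$; see~\cite[Lemma~4.5]{PR03}.

The tensor power $V^{\otimes n}$, taken over $\ZZ$, is free of rank $3^n$ over $\ZZ[x_1^{\pm1},\dots,x_n^{\pm1}]$.
Substitute algebraically independent real numbers $\xi_i>3$ for the $x_i$.
This embeds $V^{\otimes n}$ in $(\RR^3)^{\otimes n}$.
One generator of $G'/K$ now acts by the positive scalar $\xi_1\cdots\xi_n$.
The other acts by $J(\xi_1)\otimes\dots\otimes J(\xi_n)$, which is triangular, with positive diagonal, in some basis.
Both preserve a lexicographic order with respect to that basis.

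Thus each $K_n/K_{n+1}$ has a $G'$-invariant positive cone.
Call an element of $K_n-K_{n+1}$ positive if its class lies in this cone.
This defines a $G'$-invariant positive cone of $K$.
By Lemma~\ref{Lem:Extension}, the group $G'$ is bi-orderable, which proves Theorem~\ref{Thm:Homology}. \qed

\end{document}
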